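\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{known}[prop]{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\nbf}{\mathbf{n}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Xb}{\overline{X}}
\DeclareMathOperator{\dist}{dist}

\title[Prescribed intersection numbers by orbit counting]{A short proof of
Chaubet's theorem on closed geodesics with prescribed intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chaubet used Pollicott--Ruelle resonances to find the asymptotic number of closed
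geodesics on a negatively curved surface that cross each of several disjoint
simple closed geodesics a prescribed number of times. We give a short proof of
his full result. The geodesics are coded bijectively by tuples of deck
transformations, and the tuples are counted by convolving Roblin's orbit
equidistribution theorem for the pieces of the cut surface.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Sigma$ is a closed connected oriented surface with a metric of
negative curvature, $\Pcal$ is the set of its oriented primitive closed
geodesics, and $h$ is the topological entropy of its geodesic flow. By a theorem
of Margulis \cite{Mar69}, the number $N(L)$ of $\gamma\in\Pcal$ of length
$\ell(\gamma)\leqslant L$ satisfies $N(L)\sim e^{hL}/(hL)$. Here and below,
asymptotics are taken as $L\to+\infty$.

Fix disjoint simple closed geodesics $\gamma_{\star,1},\dots,\gamma_{\star,r}$.
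A \emph{crossing} of a geodesic is a time at which it meets one of these curves
transversally. The geometric intersection number $i(\gamma,\gamma_{\star,j})$ is
the number of crossings of $\gamma_{\star,j}$ in one period of $\gamma$. For
$\nbf=(n_1,\dots,n_r)\in\N^r$, where $0\in\N$, put
$$
N(\nbf,L)=\#\{\gamma\in\Pcal:\ \ell(\gamma)\leqslant L,\
i(\gamma,\gamma_{\star,j})=n_j\text{ for all }j\}.
$$
The three theorems below are due to Chaubet
\cite[Theorems 1--3 and \S10]{Cha21}; see also \cite{Cha24}. Our contribution is
their proof.

\begin{theo}\label{thm:multi}
Unless $N(\nbf,\cdot)$ vanishes identically, there exist $C_\nbf>0$,
$d_\nbf\in\N$ and $0<h_\nbf<h$ with
$$
N(\nbf,L)\sim C_\nbf\,L^{d_\nbf-1}e^{h_\nbf L}.
$$
\end{theo}

The order of the crossings can be prescribed too. The curves cut $\Sigma$ into
open \emph{pieces} $\Sigma_1,\dots,\Sigma_q$. Let $K_v$ be the closure of the set
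of unit vectors whose geodesic stays in $\Sigma_v$ for all time, and let $h_v$ be
the topological entropy of the flow on $K_v$. An \emph{admissible path} is a
sequence $\omega=(u_k,v_k)_{k\in\Z/p\Z}$, with $p\geqslant1$, such that
$\gamma_{\star,u_k}$ has $\Sigma_{v_k}$ on one side and $\Sigma_{v_{k+1}}$ on the
other. A closed geodesic $\gamma$ with $p$ crossings determines such a path
$\omega(\gamma)$: its $k$-th crossing takes it from $\Sigma_{v_k}$ to
$\Sigma_{v_{k+1}}$ across $\gamma_{\star,u_k}$. This path is defined up to cyclic
permutation, a relation that we denote by $\sim$. Put
$$
h_\omega=\max_k h_{v_k},\qquad d_\omega=\#\{k:\ h_{v_k}=h_\omega\}.
$$
Every admissible path is a power $\omega^n$ of a \emph{primitive} one, that is, of
one which is not a proper power.

\begin{theo}\label{thm:path}
For each primitive admissible path $\omega$ there is $c_\omega>0$ such that, for
all $n\geqslant1$,
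$$
\#\{\gamma\in\Pcal:\ \ell(\gamma)\leqslant L,\ \omega(\gamma)\sim\omega^n\}
\sim d_\omega\,\frac{(c_\omega L^{d_\omega})^n}{(nd_\omega)!}\,
\frac{e^{h_\omega L}}{h_\omega L}.
$$
\end{theo}

For one curve, the statement takes the following form.

\begin{theo}\label{thm:main}
Let $r=1$ and $h_\star=\max_v h_v$. Then $0<h_\star<h$, and there is $c_\star>0$
such that the following holds for all $n\in\N$.
\begin{itemize}
\item[(a)] If the curve is not separating, then
$\displaystyle N(n,L)\sim\frac{(c_\star L)^n}{n!}\frac{e^{h_\star L}}{h_\star L}$.
\item[(b)] If it is separating, then
$$
N(2n,L)\sim\frac{(c_\star L)^n}{n!}\frac{e^{h_\star L}}{h_\star L}
\ \text{ if }h_1\neq h_2,\qquad
N(2n,L)\sim2\,\frac{(c_\star L^2)^n}{(2n)!}\frac{e^{h_\star L}}{h_\star L}
\ \text{ if }h_1=h_2.
$$
\end{itemize}
\end{theo}

\subsection*{Strategy of proof}
Cutting a closed geodesic at its crossings writes its homotopy class as a product
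$w_1\cdots w_p$, with one letter for each piece visited. The letters are not
unique, since a turn around a curve can be moved from one letter to the next. We
let the geodesic make the choice: at each crossing we take the lift that passes
through a fixed fundamental segment of a lift of the curve. This gives an exact
coding, and the length of the geodesic is the sum of the lengths of the letters
plus a bounded defect.

Now let the letters from the pieces of largest entropy go to infinity, and keep
the others fixed. The defect converges for almost every choice of limiting
directions. Roblin's theorem gives the distribution of these directions for one
letter, and a convolution gives it for the tuple. The power of $L$ measures the
ways of sharing the length among the long letters.

\subsection*{Related works}
The proof in \cite{Cha21} continues a scattering operator meromorphically, using
the work of Dyatlov and Guillarmou \cite{DG16}, computes flat traces of its
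powers, and applies Delange's Tauberian theorem. It also needs separate
arguments for a priori lower bounds and for crossings at small angles. None of
these steps is needed here. We know of no other earlier proof. Our argument does
not give the meromorphic continuation, which has its own interest.

The closest earlier argument is in \cite[\S4]{Cha21}, where geodesics are
written as products of loops in the pieces and orbit counting gives a priori
bounds. We turn that idea into an exact count. Our one substantial input,
Theorem~\ref{thm:roblin}, is the two-point form of the orbit count used there. It
concerns a single group and does not involve crossings. The product form of its
limit plays the role of the rank-one residue in \cite{Cha21}.

The coding is a geometric version of the normal form in a graph of groups
\cite{Ser80}. Passing from orbit points to closed geodesics, by comparing the
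axis of $g$ with the segment $[g^{-1}x,gx]$, is the method of Roblin
\cite[Chapter 5]{Rob03}. Erlandsson and Souto \cite{ES23} count geodesics of given
commutator length by applying lattice point counting to the edges of a graph, and
a power of $L$ arises there for the same reason as here.

\subsection*{Organization of the paper}
The classical facts we use are in \S\ref{sec:geo}. We construct the coding in
\S\ref{sec:coding}, count codes in \S\ref{sec:conv}, and deduce the theorems in
\S\ref{sec:proof}. As a complement, \S\ref{sec:constant} gives a formula for
$c_\star$ and the limiting distribution of the crossings.

\section{Geometrical preliminaries}\label{sec:geo}

\subsection{The universal cover}
Let $X$ be the universal cover of $\Sigma$, let $G$ be the deck group, and let
$\Xb=X\cup\partial X$ be the visual compactification, a closed disc. A
\emph{line} is an oriented complete geodesic $\lambda$ of $X$. It is determined by
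its endpoints $\lambda^-\neq\lambda^+$ and depends continuously on them. Each
$g\in G\setminus\{1\}$ translates a line, its \emph{axis}, which runs from the
repelling to the attracting fixed point of $g$. The functions
$$
B_y(x,x')=\dist(x,y)-\dist(x',y),\qquad
(y|y')_x=\tfrac12\bigl(\dist(x,y)+\dist(x,y')-\dist(y,y')\bigr)
$$
extend continuously to $y,y'\in\Xb$. The second is infinite exactly when
$y=y'\in\partial X$. The identity $(gy|gx)_x=\dist(x,gx)-(y|g^{-1}x)_x$ gives the
usual north--south dynamics: for a sequence $g_n\in G$,
\begin{equation}\label{eq:NS}
g_n^{\pm1}x\to\xi^\pm\in\partial X\quad\Longrightarrow\quad
g_n\to\xi^+\text{ locally uniformly on }\partial X\setminus\{\xi^-\}.
\end{equation}

\subsection{Walls and chambers}
The lifts of the curves $\gamma_{\star,j}$ are called \emph{walls}. They are
disjoint and locally finite, and they cut $X$ into closed convex \emph{chambers}.
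Let $C$ be a chamber over $\Sigma_v$. Its stabilizer $G_C\simeq\pi_1(\Sigma_v)$
acts cocompactly on it. By Gauss--Bonnet, $\chi(\Sigma_v)<0$, so $G_C$ is a
non-elementary convex cocompact group. In particular its limit set
$\Lambda_C=\overline C\cap\partial X$ is uncountable, and each wall bounding $C$
has an infinite $G_C$-orbit.

The critical exponent $h_C$ of $G_C$ is positive, and it is the entropy of the
geodesic flow of $G_C\backslash X$ on its nonwandering set \cite{OP04}. That set
maps onto $K_v$ at most two-to-one, so $h_C=h_v$.

\subsection{Orbit counting in a chamber}
We write $\D_y$ for the Dirac mass at $y$.

\begin{known}[Roblin]\label{thm:roblin}
Let $C$ be a chamber. There are finite measures $\mu_{C,x}$, $x\in X$, without
atoms and with support $\Lambda_C$, such that for all $x,y\in X$,
$$
e^{-h_CL}\sum_{g\in G_C,\ \dist(x,gy)\leqslant L}\D_{gy}\otimes\D_{g^{-1}x}
\longrightarrow\mu_{C,x}\otimes\mu_{C,y}
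\quad\text{weakly on }\Xb\times\Xb.
$$
Moreover, the number of oriented primitive closed geodesics of $G_C\backslash X$
of length at most $L$ is asymptotic to $e^{h_CL}/(h_CL)$.
\end{known}

See \cite[Th\'eor\`eme 4.1.1 and Chapter 5]{Rob03}, or
\cite[Theorem 1.4 and Corollary 1.7]{PPS15}. The hypotheses there are finiteness
of the Bowen--Margulis measure, which holds for convex cocompact groups, and
mixing, which holds because length spectra of surfaces are non-arithmetic
\cite{Dal99}. The $\mu_{C,x}$ are suitably normalized Patterson measures; for
their support and the absence of atoms, see \cite[Chapter 1]{Rob03}. The limit
with $x=y$ determines $\mu_{C,x}$, so $g_*\mu_{C,x}=\mu_{gC,gx}$ for every
$g\in G$. The last assertion goes back to Parry and Pollicott \cite{PP83}, and we
use it only for $\nbf=0$.

\section{Coding closed geodesics}\label{sec:coding}

\subsection{Codes}
The \emph{type} of a crossing consists of the curve crossed and the side from
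which it is crossed. For each of the $2r$ types $\tau$, choose a half-open segment
$I_\tau$ of a wall that projects bijectively onto the curve. Let $o_\tau$ be the
endpoint that belongs to $I_\tau$. Let $C_\tau^-$ and $C_\tau^+$ be the chambers
behind and ahead of this wall, for the direction $\tau$. A line \emph{passes
through} $I_\tau$ if it crosses $I_\tau$ transversally from $C_\tau^-$ to
$C_\tau^+$. If a geodesic of $\Sigma$ has a crossing of type $\tau$ at time $t$,
then exactly one of its lifts passes through $I_\tau$ at time $t$.

An \emph{itinerary} is a sequence of types $\bt=(\tau_k)_{k\in\Z/p\Z}$ such that
$C^+_{\tau_k}$ and $C^-_{\tau_{k+1}}$ lie over the same piece for every $k$. A
\emph{marked geodesic} is a unit speed closed geodesic $\R/\ell\Z\to\Sigma$, not
necessarily primitive, with a crossing at time $0$. The types of its crossings
$0=t_1<\dots<t_p<\ell$ form its itinerary. Let $M(\bt,L)$ be the number of marked
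geodesics with itinerary $\bt$ and length at most $L$.

We fix $\bt$ until the end of \S\ref{sec:conv}, and write $I_k,o_k,C_k^\pm$ for
the objects attached to $\tau_k$. The $k$-th \emph{alphabet} and the length of its
letters are
$$
A_k=\{w_k\in G:\ w_kC_{k+1}^-=C_k^+\},\qquad |w_k|=\dist(o_k,w_ko_{k+1}).
$$
For $w\in A=A_1\times\dots\times A_p$, put $|w|=\sum_k|w_k|$ and
$g_k=w_kw_{k+1}\cdots w_{k+p-1}$. We call $w$ a \emph{code} if, for every $k$, we
have $g_k\neq1$ and the axis of $g_k$ passes through $I_k$. We then denote the
crossing point by $x_k(w)\in I_k$.

\begin{lemm}\label{lem:code}
Codes are in bijection with marked geodesics of itinerary $\bt$. The geodesic with
code $w$ has length
$\ell(w)=\sum_{k=1}^p\dist\bigl(x_k(w),w_kx_{k+1}(w)\bigr)$.
\end{lemm}

\begin{proof}
Let $w$ be a code, let $\lambda_k$ be the axis of $g_k$, and let $x_k=x_k(w)$.
Since $g_k=w_kg_{k+1}w_k^{-1}$, we have $\lambda_k=w_k\lambda_{k+1}$. So
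$\lambda_k$ enters $C_k^+$ at $x_k$ and leaves $C_k^+=w_kC_{k+1}^-$ at
$w_kx_{k+1}$. By convexity it crosses no wall in between. Hence
$x_1,\ w_1x_2,\ w_1w_2x_3,\ \dots,\ g_1x_1$ are consecutive crossing points of
$\lambda_1$. The segment $[x_1,g_1x_1]$ therefore projects to a marked geodesic
with itinerary $\bt$ and the stated length.

Conversely, take such a marked geodesic, of length $\ell$, with crossings $t_k$,
$k\in\Z$. Let $\lambda_k$ be the lift that passes through $I_k$ at time $t_k$,
and define $w_k\in G$ by $\lambda_k(t)=w_k\lambda_{k+1}(t)$ for all $t$. Between
$t_k$ and $t_{k+1}$, the line $\lambda_k$ is interior to both $C_k^+$ and
$w_kC_{k+1}^-$, so $w_k\in A_k$. Uniqueness of the lifts gives
$\lambda_{k+p}(t+\ell)=\lambda_k(t)$. Thus $w_{k+p}=w_k$ and
$g_k\lambda_k(t)=\lambda_k(t+\ell)$, so $w$ is a code. The two constructions are
inverse to each other.
\end{proof}

Let $\delta=\max_kh_{C_k^+}$. Define $F:A\to[0,+\infty)$ by
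$F(w)=e^{\delta(|w|-\ell(w))}$ if $w$ is a code, and $F(w)=0$ otherwise. Since
$x_k(w)$ and $o_k$ both lie in $I_k$, the triangle inequality shows that $F$ is
bounded. By Lemma~\ref{lem:code},
\begin{equation}\label{eq:M}
M(\bt,L)=\#\{w\in A:\ e^{\delta(|w|-L)}\leqslant F(w)\}.
\end{equation}

\subsection{Distribution of the letters}
Call the index $k$ \emph{long} if $h_{C_k^+}=\delta$, and \emph{short} otherwise.
Let $d\geqslant1$ be the number of long indices. We regard $A_k$ as a subset of
$\Xb\times\Xb$ through $w_k\mapsto(w_ko_{k+1},w_k^{-1}o_k)$; it is discrete in
$X\times X$. Put $\mu_k^\pm=\mu_{C_k^\pm,o_k}$, a measure that depends only on
$\tau_k$.

Choose $g\in A_k$, so that $A_k=G_{C_k^+}\,g$. Apply Theorem~\ref{thm:roblin} with
$x=o_k$ and $y=go_{k+1}$, and push the second factor forward by $g^{-1}$. For long
$k$, this gives
\begin{equation}\label{eq:long}
e^{-\delta L}\sum_{w_k\in A_k,\ |w_k|\leqslant L}\D_{w_k}\longrightarrow
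\nu_k:=\mu_k^+\otimes\mu_{k+1}^-.
\end{equation}
For short $k$, it shows that the number of letters of length at most $L$ grows at
an exponential rate less than $\delta$. So in this case the measure
$$
\nu_k:=\sum_{w_k\in A_k}e^{-\delta|w_k|}\D_{w_k}
$$
is finite. Let $\nu=\nu_1\otimes\dots\otimes\nu_p$. It is carried by the closure
$Z$ of $A$ in $(\Xb\times\Xb)^p$. Almost every $z\in Z$ has coordinates
$z_k=(\xi_k^+,\xi_{k+1}^-)\in\partial X\times\partial X$ for long $k$, and
$z_k=w_k\in A_k$ for short $k$.

Cut the cyclic word $\bt$ between $\tau_k$ and $\tau_{k+1}$ for each long $k$. This
leaves $d$ \emph{blocks} $\beta=(\tau_a,\dots,\tau_b)$, where $a-1$ and $b$ are
long and $a,\dots,b-1$ are short. Because the limit in \eqref{eq:long} is a
product, we can regroup the coordinates by blocks and write
$\nu=\bigotimes_\beta\nu_\beta$, where
$$
z_\beta=(\xi_a^-,w_a,\dots,w_{b-1},\xi_b^+),\qquad
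\nu_\beta=\mu_a^-\otimes\nu_a\otimes\dots\otimes\nu_{b-1}\otimes\mu_b^+.
$$

\subsection{The length defect at infinity}
Given $z_\beta$, define for $a\leqslant k\leqslant b$
$$
\lambda_k^-=(w_a\cdots w_{k-1})^{-1}\xi_a^-,\qquad
\lambda_k^+=w_k\cdots w_{b-1}\,\xi_b^+.
$$
Call $z_\beta$ \emph{generic} if, for each such $k$, these two points are distinct
and the line $\lambda_k$ from $\lambda_k^-$ to $\lambda_k^+$ avoids both endpoints
of $I_k$. When the other coordinates are fixed, this excludes finitely many values
of $\xi_b^+$. As $\mu_b^+$ has no atoms, almost every $z_\beta$ is generic.

For generic $z_\beta$, put $F_\beta(z_\beta)=0$ unless every $\lambda_k$,
$a\leqslant k\leqslant b$, passes through $I_k$. If they all do, at points $x_k$,
put $F_\beta(z_\beta)=e^{-\delta\Delta}$ with
$$
\Delta=B_{\xi_a^-}(x_a,o_a)
+\sum_{k=a}^{b-1}\bigl(\dist(x_k,w_kx_{k+1})-|w_k|\bigr)+B_{\xi_b^+}(x_b,o_b).
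$$

\begin{lemm}\label{lem:limit}
If every $z_\beta$ is generic, then $F(w)\to\prod_\beta F_\beta(z_\beta)$ as
$w\in A$ tends to $z$.
\end{lemm}

\begin{proof}
Take a sequence $w\to z$, whose index we omit. For short $m$, the letter $w_m$ is
eventually constant and maps $\lambda_{m+1}^\pm$ to $\lambda_m^\pm$. For long $m$,
\eqref{eq:NS} says that $w_m\to\lambda_m^+$ locally uniformly off
$\lambda_{m+1}^-$.

Consider a sequence of points of $\partial X$ with a limit other than
$\lambda_k^-$, and apply the factors of $g_k$ to it from right to left. The first
long factor $w_m$ turns it into a sequence tending to $\lambda_m^+$. Each later
factor $w_l$ turns a sequence tending to $\lambda_{l+1}^+$ into one tending to
$\lambda_l^+$, because $\lambda_{l+1}^+\neq\lambda_{l+1}^-$. Hence
$g_k\to\lambda_k^+$ locally uniformly off $\lambda_k^-$. So $g_k$ eventually maps
any small closed arc around $\lambda_k^+$ into its interior. Then $g_k\neq1$, and
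its attracting fixed point lies in that arc. The same argument applies to
$g_k^{-1}$ and $\lambda_k^-$. Thus the axis of $g_k$ converges to $\lambda_k$.

By genericity, $\lambda_k$ either misses the closure of $I_k$ or crosses its
interior transversally. Both conditions are open. So, eventually, the axis of
$g_k$ passes through $I_k$ if and only if $\lambda_k$ does. This proves the lemma
when some $F_\beta(z_\beta)$ vanishes. Otherwise $w$ is eventually a code, and
$x_k'=x_k(w)$ tends to $x_k$. For long $k$,
\begin{align*}
\dist(x_k',w_kx_{k+1}')-|w_k|
&=B_{w_kx'_{k+1}}(x'_k,o_k)+B_{w_k^{-1}o_k}(x'_{k+1},o_{k+1})\\
&\longrightarrow B_{\xi_k^+}(x_k,o_k)+B_{\xi_{k+1}^-}(x_{k+1},o_{k+1}).
\end{align*}
For short $k$, the left side tends to $\dist(x_k,w_kx_{k+1})-|w_k|$. Summing over
$k$, we find that $\ell(w)-|w|$ tends to the sum of the numbers $\Delta$ over all
blocks.
\end{proof}

\begin{lemm}\label{lem:positive}
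The number $\kappa(\beta)=\int F_\beta\dd\nu_\beta$ is finite and positive, and it
depends only on the word $\beta$.
\end{lemm}

\begin{proof}
The function $F_\beta$ is bounded and $\nu_\beta$ is finite. Both are defined in
terms of $\beta$ alone, since $\delta=h_{C_a^-}$.

For positivity, choose co-oriented walls $W_a,\dots,W_b$ of types
$\tau_a,\dots,\tau_b$ such that $W_{k+1}\neq W_k$ and the chamber ahead of $W_k$
is the chamber behind $W_{k+1}$. This is possible because a wall of a chamber $C$
has an infinite $G_C$-orbit. The half-planes ahead of these walls are nested. Let
$C$ be the chamber behind $W_a$, and $C'$ the chamber ahead of $W_b$. Since limit
sets are uncountable, there is a line $\lambda$ from $\Lambda_C$ to $\Lambda_{C'}$
that shares no endpoint with a wall and avoids the orbits $Go_k$. It crosses each
$W_k$ in the forward direction.

Let $\phi_k\in G$ send the point $\lambda\cap W_k$ into $I_k$. Then
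$w_k=\phi_k\phi_{k+1}^{-1}$ belongs to $A_k$, and
$(\phi_a\lambda^-,w_a,\dots,w_{b-1},\phi_b\lambda^+)$ lies in the support of
$\nu_\beta$. The associated lines $\lambda_k=\phi_k\lambda$ pass through the
interiors of the segments $I_k$. They still do so after a small change of
$\xi_a^-$ and $\xi_b^+$. Hence $F_\beta>0$ on a set of positive measure.
\end{proof}

\section{A convolution argument}\label{sec:conv}

For $m\geqslant1$, put
$\Theta_m(L)=\dfrac{(\delta L)^{m-1}}{(m-1)!}\,e^{\delta L}$.

\begin{lemm}\label{lem:conv}
If $f_1,\dots,f_p$ are nonnegative continuous functions on $\Xb\times\Xb$, then
$$
\sum_{w\in A,\ |w|\leqslant L}\ \prod_kf_k(w_k)
=\Bigl(\prod_k\nu_k(f_k)+o(1)\Bigr)\Theta_d(L).
$$
\end{lemm}

\begin{proof}
We add the indices one at a time, starting with a long one, for which the claim is
\eqref{eq:long}. Suppose that the sum over the indices already treated is
$e^{\delta L}U(L)=(c+o(1))\Theta_m(L)$. After adding $k$, the sum is
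$$
e^{\delta L}\int_{[0,L]}U(L-t)\dd\rho(t),\qquad\text{where }
\rho=\sum_{w_k\in A_k}f_k(w_k)e^{-\delta|w_k|}\D_{|w_k|}.
$$
The ratio $U(L-t)/L^{m-1}$ is bounded for $L\geqslant1$ and
$0\leqslant t\leqslant L$.

If $k$ is short, then $\rho$ has finite mass $\nu_k(f_k)$. By dominated
convergence, the new sum is $(c\,\nu_k(f_k)+o(1))\Theta_m(L)$.

If $k$ is long, then \eqref{eq:long} and integration by parts give
$\rho([0,t])=(\delta\nu_k(f_k)+o(1))\,t$. So the image of $\rho/L$ under
$t\mapsto s=t/L$ converges weakly on $[0,1]$ to $\delta\nu_k(f_k)\dd s$. Also
$U(L-Ls)/L^{m-1}$ tends to $c\,\delta^{m-1}(1-s)^{m-1}/(m-1)!$, boundedly on
$[0,1]$ and locally uniformly on $[0,1)$. Integrating in $s$ shows that the new
sum is $(c\,\nu_k(f_k)+o(1))\Theta_{m+1}(L)$.
\end{proof}

\begin{prop}\label{prop:marked}
We have $M(\bt,L)\sim\kappa(\bt)\,\Theta_d(L)$, where
$\kappa(\bt)=\prod_\beta\kappa(\beta)>0$. The same asymptotic holds if only
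primitive geodesics are counted.
\end{prop}

\begin{proof}
Fix $R>\sup F$. On the compact space $[0,R]\times Z$, let $m_L$ be the measure with
an atom of mass $1/\Theta_d(L)$ at $(e^{\delta(|w|-L)},w)$ for each $w\in A$ such
that $e^{\delta(|w|-L)}\leqslant R$. For $0<s\leqslant R$ we have
$\Theta_d(L+\delta^{-1}\log s)\sim s\,\Theta_d(L)$. So Lemma~\ref{lem:conv} gives
$$
m_L\bigl(1_{[0,s]}\otimes f_1\otimes\dots\otimes f_p\bigr)
\longrightarrow s\prod_k\nu_k(f_k).
$$
Every continuous function on $[0,R]\times Z$ is a uniform limit of linear
combinations of these test functions. Hence $m_L\to\mathrm{d}s\otimes\nu$ weakly.

For $z\in Z$, let $F_*(z)$ and $F^*(z)$ be the lower and upper limits of $F(w)$ as
$w\to z$ in $A$. They equal $F$ on $A$. By \eqref{eq:M},
$$
m_L\{(s,z):\ s<F_*(z)\}\leqslant\frac{M(\bt,L)}{\Theta_d(L)}
\leqslant m_L\{(s,z):\ s\leqslant F^*(z)\}.
$$
The first set is open and the second is closed. By Lemma~\ref{lem:limit}, both
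have measure $\int\prod_\beta F_\beta\dd\nu=\kappa(\bt)$ for
$\mathrm{d}s\otimes\nu$. The portmanteau theorem gives the first assertion, and
Lemma~\ref{lem:positive} gives $\kappa(\bt)>0$.

A non-primitive geodesic counted by $M(\bt,L)$ is an iterate of a marked geodesic
of length at most $L/2$, whose itinerary is a root of $\bt$. The first assertion,
applied to these roots, shows that there are $O(L^pe^{\delta L/2})$ of them.
\end{proof}

\section{Proofs of the theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:path}]
Write $\delta=h_\omega$ and $d=d_\omega$. After a cyclic permutation we may assume
that $h_{v_1}=\delta$. Say that an itinerary lies \emph{over} $\omega$ if each
$\tau_k$ crosses $\gamma_{\star,u_k}$ from $\Sigma_{v_k}$ to $\Sigma_{v_{k+1}}$.
For each $k$ there are one or two such types, and they can be chosen
independently. Let $K>0$ be the sum of $\kappa(\bt)$ over these itineraries.

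The itineraries over $\omega^n$ are the concatenations $\bt^1\cdots\bt^n$ of $n$
itineraries over $\omega$. Since $h_{v_1}=\delta$, each factor starts a new block,
so $\kappa(\bt^1\cdots\bt^n)=\kappa(\bt^1)\cdots\kappa(\bt^n)$. By
Proposition~\ref{prop:marked}, the number of primitive marked geodesics of length
at most $L$ with an itinerary over $\omega^n$ is asymptotic to
$K^n\Theta_{nd}(L)$. As $\omega$ is primitive, each $\gamma\in\Pcal$ with
$\omega(\gamma)\sim\omega^n$ has exactly $n$ such markings. The number we want is
therefore asymptotic to
$$
\frac{K^n}{n}\,\Theta_{nd}(L)
=d\,\frac{(K\delta^dL^d)^n}{(nd)!}\,\frac{e^{\delta L}}{\delta L}.
$$
This is the theorem, with $c_\omega=K\delta^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
First, $0<h_v<h$ for every $v$. Indeed, crossing a boundary curve of $\Sigma_v$
and crossing back is an admissible path. So Theorem~\ref{thm:path} gives
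$N(L)\geqslant c\,e^{h_vL}$ for some $c>0$ and all large $L$, whereas
$N(L)=o(e^{hL})$.

Suppose $\nbf\neq0$. Let $s_{jv}\in\{0,1,2\}$ be the number of sides of
$\gamma_{\star,j}$ that lie in $\Sigma_v$. A path that crosses each
$\gamma_{\star,j}$ exactly $n_j$ times visits $\Sigma_v$ exactly
$\frac12\sum_jn_js_{jv}$ times. Hence all these paths have the same
$h_\omega=:h_\nbf$ and the same $d_\omega=:d_\nbf$. There are finitely many of
them, and at least one by hypothesis. By Theorem~\ref{thm:path}, each of their
classes under $\sim$ contributes asymptotically a positive multiple of
$L^{d_\nbf-1}e^{h_\nbf L}$. We conclude by summing.

If $\nbf=0$, then up to finitely many boundary curves we are counting the
primitive closed geodesics of the pieces. With $h_0=\max_vh_v$, the last assertion
of Theorem~\ref{thm:roblin} gives
\begin{equation}\label{eq:zero}
N(0,L)\sim\#\{v:\ h_v=h_0\}\,\frac{e^{h_0L}}{h_0L}.
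\end{equation}
This is the claim, with $d_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The bounds on $h_\star$ were just proved, and the case $n=0$ is \eqref{eq:zero}.
When $r=1$ there is only one primitive admissible path $\omega$, up to cyclic
permutation. In case (a) it has one crossing and $d_\omega=1$. In case (b) it has
two crossings, and $d_\omega$ is $1$ if $h_1\neq h_2$ and $2$ if $h_1=h_2$. Apply
Theorem~\ref{thm:path}, with $c_\star=c_\omega$.
\end{proof}

\section{The constant and the distribution of crossings}\label{sec:constant}

\subsection{A formula for $c_\star$}
For one non-separating curve, each block is a single type $\tau$. If $x$ lies on
the line from $\xi$ to $\eta$, then $B_\xi(x,o)+B_\eta(x,o)=-2(\xi|\eta)_o$. Hence
$$
c_\star=h_\star\sum_\tau\iint e^{2h_\star(\xi|\eta)_{o_\tau}}
\dd\mu_{C_\tau^-,o_\tau}(\xi)\dd\mu_{C_\tau^+,o_\tau}(\eta).
$$
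The sum has two terms, and each integral is over the lines $(\xi,\eta)$ that pass
through $I_\tau$.

\subsection{Equidistribution}
The proof also gives the equidistribution result \cite[Theorem 4]{Cha21}. Fix an
itinerary $\bt$, and extend $F$ to almost all of $Z$ by Lemma~\ref{lem:limit}. For
a code $w$, let $\theta(w)$ be the initial vector of its marked geodesic. For
generic $z$ with $F(z)>0$, let $\theta(z)$ be the projection to $\Sigma$ of the
unit tangent vector of $\lambda_1$ at $x_1$. The proof of Lemma~\ref{lem:limit}
shows that $\theta(w)\to\theta(z)$ as $w\to z$.

Let $\sigma$ be the image of the measure $F\nu$ under $\theta$, and let $V$ be a
Borel set of unit vectors based on the curves with $\sigma(\partial V)=0$. Then
$F\cdot1_V(\theta)$ still has a limit almost everywhere, so the proof of
Proposition~\ref{prop:marked} applies to it. It shows that
$(\sigma(V)+o(1))\Theta_d(L)$ primitive marked geodesics of itinerary $\bt$ and
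length at most $L$ start in $V$. Now sum over the itineraries with a given
$\nbf\neq0$, assuming there is one. We find that the crossing vectors of the
geodesics counted by $N(\nbf,L)$ converge in distribution to a probability
measure. Since $\lambda_1$ ends in the limit set of a chamber at most $p-1$ walls
beyond $x_1$, this measure is supported in the closed set of vectors that make
fewer than $p=n_1+\dots+n_r$ further crossings.

\end{document}
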